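\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calH}{{\mathcal H}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\K}{{\mathsf K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[The Schur transformation and weighted moments]{Schur Transforms of Nevanlinna Functions:\\ Weighted Moments, Operator Domains,\\ and Tails of Spectral Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A57, 30E05; Secondary 47B25, 42C05}
\keywords{Schur transformation, Nevanlinna function, realization, compression, weighted moment, spectral measure, generalized Nevanlinna function}

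\begin{abstract}
Applied $p$ times, the Schur transformation at $\infty$ turns a Nevanlinna function with spectral measure $\sigma$ into one with spectral measure $\sigma_p$. It is known that the number of finite power moments drops by exactly $2p$. We determine all weights which can replace the powers in this statement: the integrals $\int^\infty t^{2p}w\,d\sigma$ and $\int^\infty w\,d\sigma_p$ always converge simultaneously if and only if $1/w$ is comparable to a Lipschitz function of $t^2$. This describes the operator domains that are preserved in the realizations. We also prove that the tails of the two integrals are asymptotically proportional outside a small set, for whose size we give the optimal bound. The results hold for matrix functions, with no regularity or non-degeneracy assumption on $\sigma$. The first of them is extended to scalar generalized Nevanlinna functions.
\end{abstract}

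\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the paper \cite{adl} Alpay, Dijksma, and Langer described how the Schur transformation with reference point $\infty$ acts on the realization of a Nevanlinna function. Let
$$
n(z)=\int_{\mathbb R}\frac{d\sigma(t)}{t-z}=\big((A-z)^{-1}u,u\big),
$$
where $A$ is a self-adjoint operator in a Hilbert space $\calH$ and $u\in\dom A^p$. With the moments $s_0,s_1$ of $\sigma$, the Schur transform of $n$ is
$$
\widehat n(z)=-\frac{s_0}{n(z)}-z+\frac{s_1}{s_0}.
$$
After $p$ such steps one arrives at a function
$$
n_p(z)=\int_{\mathbb R}\frac{d\sigma_p(t)}{t-z}=\big((D-z)^{-1}u_p,u_p\big),
$$
in which $D$ is the compression of $A$ to $\calH\ominus{\rm span}\,\{u,Au,\dots,A^{p-1}u\}$. According to the reduction theorem \cite[Theorem 5.1]{adl},
\begin{equation}\label{i1}
u\in\dom A^{p+k}\ \Longleftrightarrow\ u_p\in\dom D^k,\qquad k=1,2,\dots.
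\end{equation}
It is this equivalence which we improve in the present paper.

In terms of the measures, \eqref{i1} concerns moments of even order. Absolute moments of odd order are covered by the classes of Hassi, de Snoo, and Willemsma \cite{hsw}. The Schur algorithm in these classes was worked out by Derkach, Hassi, and de Snoo \cite{dhs}, also for generalized Nevanlinna functions, and by Fritzsche, Kirstein, and M\"adler \cite{fkm} for matrix functions, including the degenerate ones. Power moments on each half-axis were compared with those of the exponential representation already by Aronszajn and Donoghue \cite{ad1,ad2}, see also \cite[Section 2]{gt}, and for pure powers we claim no novelty. Chakraborty and Hazra \cite{ch} studied the first transform of a measure with a regularly varying tail in connection with Boolean convolution. Analogous questions for a different correspondence, the one between a freely infinitely divisible law and its L\'evy measure, were recently treated by Kitagawa \cite{kit}.

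We ask for which locally bounded Borel functions $w$ the equivalence
\begin{equation}\label{i2}
\int_1^\infty t^{2p}w(t)\,d\sigma(t)<\infty\ \Longleftrightarrow\ \int_1^\infty w(t)\,d\sigma_p(t)<\infty
\end{equation}
is true for every $n$. To define $\sigma_p$ only the moments of $\sigma$ up to order $2p-2$ are needed, and we assume no more. Both integrals then converge for $w(t)=t^{-2}$, so we may suppose that $t^2w(t)$ is bounded away from zero. Our main result, Theorem \ref{main}, is that \eqref{i2} holds for every $n$ if and only if
\begin{equation}\label{i3}
\frac1{w(t)}\le C\left(\frac1{w(s)}+|s^2-t^2|\right),\qquad s,t\ge1,
\end{equation}
with some constant $C$. The condition is the same for all $p$ and for matrix functions of every size. It yields all functions $f$ for which \eqref{i1} remains true in the form
$$
A^pu\in\dom f(A)\ \Longleftrightarrow\ u_p\in\dom f(D).
$$
There is no restriction on the growth of $f$. For example, this equivalence holds for $e^{t}$, $\exp(e^{t})$, and $t\sin t$, but it fails for $t^2\sin t$ and for certain non-decreasing functions of arbitrarily slow growth.

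The second result, Theorem \ref{tails}, turns \eqref{i2} into an asymptotic equality. In the scalar case it says that if $1/w$ is a Lipschitz function of $t^2$ and the integrals converge, then, with an explicit constant $\Pi$,
\begin{equation}\label{i4}
\int_x^\infty t^{2p}w\,d\sigma\sim\Pi^2\int_x^\infty w\,d\sigma_p,\qquad x\to\infty,\ x\notin E,
\end{equation}
where $\int_Exw(x)\,dx<\infty$. This bound for the exceptional set $E$ cannot be improved. No regular variation is assumed, and when it is present $E$ disappears and we recover the theorem of \cite{ch} on Boolean convolution powers.

The arguments in \cite{ch,dhs,fkm} rest on non-tangential expansions at $\infty$, which are suited to weights of power type. We work on the real axis instead. Our tool is an identity with divided differences, a version for matrix measures of the perturbation formula from the theory of double operator integrals \cite{bs}. If $1/w$ is Lipschitz in $t^2$, the double integral in this identity is bounded by the product of the two tails which are to be compared, and so it can be absorbed.

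The paper is arranged as follows. Section \ref{schur} contains the transformation for matrix functions, its realization, and a family of examples. The weights are discussed in Section \ref{weights}, and the identity is derived in Section \ref{compare}. In Sections \ref{reduction} and \ref{asymp} we prove the two results described above. Generalized Nevanlinna functions, for which the condition on $w$ depends on the order of the zero at $\infty$, are the subject of Section \ref{indef}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Schur transformation and its realization}\label{schur}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

1. An $m\times m$ Nevanlinna function $f$ has a unique representation
\begin{equation}\label{nev}
f(z)=\gamma+\delta z+\int_{\mathbb R}\left(\frac1{t-z}-\frac t{1+t^2}\right)d\sigma_f(t)
\end{equation}
with matrices $\gamma=\gamma^*$, $\delta=\lim_{y\to\infty}f(iy)/(iy)\ge0$, and a non-negative matrix measure $\sigma_f$ that integrates $(1+t^2)^{-1}$, see \cite{gt}. We call $\sigma_f$ the {\it measure of} $f$. The integral of a non-negative function against such a measure is said to be finite if its trace is finite. The symbol $\int_x^\infty$ refers to the open interval $(x,\infty)$, and $\asymp$ means that each side is at most a constant multiple of the other.

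For an integer $p\ge0$ we say that $n$ satisfies $(1_p)$ if
$$
n(z)=\int_{\mathbb R}\frac{d\sigma(t)}{t-z},\qquad \sigma\ge 0,\qquad \int_{\mathbb R}(1+t^{2p})\,d\sigma(t)<\infty.
$$
For $m=1$ this is the assumption of the same name in \cite{adl}, by \cite[Theorem 3.2.1]{akh}.

Let $n$ satisfy $(1_0)$, and put $c=\sigma(\mathbb R)^{1/2}$ and $\calG=\ran c$. The measure $\sigma$ vanishes on $\ker c$, and in the space $\calG$ we can write
\begin{equation}\label{M}
\sigma=c\,\Sigma\,c,\qquad \Sigma(\mathbb R)=I,\qquad M(z):=\int_{\mathbb R}\frac{d\Sigma(s)}{s-z}.
\end{equation}
In the upper half plane ${\rm Im}\,M(z)$ is positive definite, and $-iyM(iy)\to I$ as $y\to\infty$. Hence $-M^{-1}$ is a Nevanlinna function with $\delta=I$ in \eqref{nev}.

\begin{definition}
The {\it Schur type transform} of $n$ and, if $n$ satisfies $(1_1)$, the {\it Schur transform} of $n$ are the Nevanlinna functions
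$$
\widetilde n(z)=-M(z)^{-1}-z,\qquad \widehat n(z)=\widetilde n(z)+\int_{\mathbb R}s\,d\Sigma(s),
$$
both extended by zero on $\ker c$.
\end{definition}

For $m=1$ this is \cite[Definition 2.1]{adl}. For $m>1$ it is a normalized form of the transformation in \cite{fkm}.

\medskip
2. Let $n$ satisfy $(1_p)$ and write $n(z)=U^*(A-z)^{-1}U$, with a self-adjoint operator $A$ in a Hilbert space $\calH$ and $U:\mathbb C^m\to\calH$. Then $\ran U\subset\dom A^p$. We set $\calH_0=\{0\}$ and
$$
\calH_k=\ran U+\ran AU+\dots+\ran A^{k-1}U,\qquad 1\le k\le p+1.
$$
For $k\le p$ the space $\calH_k$ is a finite dimensional subspace of $\dom A$. So with respect to $\calH_k\oplus\calH_k^\perp$ the operator $A$ is a bounded perturbation of its diagonal part, and its compression $A_k$ to $\calH_k^\perp$ is self-adjoint. The next lemma carries the realization found in \cite[Theorems 3.1 and 5.1]{adl} over to matrix functions.

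\begin{lemma}\label{real}
If $n$ satisfies $(1_p)$, the functions $n_0=n$, $n_k=\widehat n_{k-1}$, $1\le k\le p$, are well defined, and
$$
n_k(z)=U_k^*(A_k-z)^{-1}U_k,\qquad \ran U_k=\calH_{k+1}\ominus\calH_k,
$$
with suitable operators $U_k:\mathbb C^m\to\calH_k^\perp$.
\end{lemma}

\begin{proof}
For $k=0$ take $U_0=U$. Suppose the claim holds for some $k<p$. As $\ran U_k\subset\dom A_k$, the function $n_k$ satisfies $(1_1)$. Form $c$, $\calG$, and $M$ for $n_k$. Then $V=U_kc^{-1}$ maps $\calG$ isometrically onto $\calH_{k+1}\ominus\calH_k$, and $M(z)=V^*(A_k-z)^{-1}V$. Let $P$ be the orthogonal projection onto $\calH_{k+1}^\perp$, and put $U_{k+1}=PAV$ on $\calG$ and $U_{k+1}=0$ on $\ker c$. The Schur complement formula gives
$$
M(z)^{-1}=V^*AV-z-U_{k+1}^*(A_{k+1}-z)^{-1}U_{k+1}
$$
in $\calG$, which is the asserted representation of $n_{k+1}$. Since $A\calH_k\subset\calH_{k+1}$, we have $\ran U_{k+1}=PA\calH_{k+1}=\calH_{k+2}\ominus\calH_{k+1}$.
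\end{proof}

We write $D=A_p$. If $n$ satisfies only $(1_{p-1})$, then $n_{p-1}$ still satisfies $(1_0)$, and we put $n_p=\widetilde n_{p-1}$. In either case $\sigma_k$ denotes the measure of $n_k$, $0\le k\le p$; it does not depend on which of the two transforms is used in the last step. Further,
\begin{equation}\label{Pi}
c_k=\sigma_k(\mathbb R)^{1/2}\quad(k<p),\qquad \Pi_0=I,\qquad \Pi_k=c_0c_1\cdots c_{k-1}\quad(1\le k\le p).
\end{equation}
The spaces $\ran c_k$ decrease with $k$, hence $\Pi_{k+1}$ is injective on $\ran c_k$.

\medskip
3. The sharpness of our results will be shown by means of the following functions.

\begin{lemma}\label{example}
Let $p\ge1$ and let $t_j,r_j$, $j=1,2,\dots$, be numbers with
\begin{equation}\label{sparse}
1\le t_j<r_j\le\frac{t_{j+1}}2,\qquad \sum_j\eta_j<\infty,\quad\text{where }\ \eta_j=\frac{r_j-t_j}{r_j}.
\end{equation}
Then there is a scalar function $n$ satisfying $(1_{p-1})$ such that $\sigma$ is concentrated on $\{0,r_1,r_2,\dots\}$, $\sigma_p$ is concentrated on $\{t_1,t_2,\dots\}$, and
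\begin{equation}\label{masses}
r_j^{2p}\,\sigma(\{r_j\})\sim\sigma_p(\{t_j\})\sim\tfrac12\,(r_j^2-t_j^2),\qquad j\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
The product
$$
M(z)=-\frac1z\prod_{i=1}^\infty\frac{t_i-z}{r_i-z}
$$
defines a meromorphic function. It is a Nevanlinna function, because the partial products have interlacing zeros and poles and behave like $-1/z$ at $\infty$. On the imaginary axis the $i$-th factor differs from $1$ by at most $\eta_i$, so $-iyM(iy)\to1$. Thus $M$ satisfies $(1_0)$ with a probability measure $\mu$. Let $\tau$ be the measure of $-1/M$.

On $[t_j,r_j]$ a factor with $i\ne j$ differs from $1$ by at most $2\eta_i$, and for fixed $i$ it tends to $1$ as $j\to\infty$. By dominated convergence the product of these factors tends to $1$. Calculating residues we obtain
$$
\mu(\{r_j\})\sim\frac{r_j-t_j}{r_j},\qquad \tau(\{t_j\})\sim t_j(r_j-t_j).
$$
As $r_j/t_j\to1$, for $p=1$ we can take $n=M$.

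For $p\ge2$ put $q(t)=(t-t_1)\cdots(t-t_{p-1})$ and $d\sigma=q^{-2}d\mu$. The corresponding function $n$ satisfies $(1_{p-1})$, and
$$
\int q^2\,d\sigma=1,\qquad \int q(t)\,\frac{q(t)}{t-t_i}\,d\sigma(t)=M(t_i)=0,\quad i=1,\dots,p-1.
$$
Hence $q=e_{p-1}$, where $e_k$ are the orthonormal polynomials of $\sigma$. Let $d_k$ be the polynomials of the second kind. By \cite[Theorem 6.1 and Remark 6.2]{adl}, with $b=c_{p-1}$,
$$
n=-\frac{d_{p-2}n_{p-1}+b\,d_{p-1}}{e_{p-2}n_{p-1}+b\,e_{p-1}},\qquad d_{p-1}e_{p-2}-e_{p-1}d_{p-2}=\frac1b .
$$
Orthogonality gives
$$
M(z)=e_{p-1}(z)\int\frac{e_{p-1}(t)}{t-z}\,d\sigma(t)=e_{p-1}(z)\big(e_{p-1}(z)n(z)+d_{p-1}(z)\big),
$$
and therefore
$$
-\frac1M=-\frac{b^2}{n_{p-1}}-b\,\frac{e_{p-2}}{q}.
$$
So $\sigma_p$ and $\tau$ agree outside $\{t_1,\dots,t_{p-1}\}$, and \eqref{masses} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Admissible weights}\label{weights}
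%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a {\it weight} we mean a Borel function $w$ on $[1,\infty)$ which is bounded on bounded sets and satisfies $\inf t^2w(t)>0$. We always write $h=1/w$.

\begin{definition}
A weight $w$ is {\it regular} if there is a constant $L$ such that
\begin{equation}\label{lip}
|h(s)-h(t)|\le L\,|s^2-t^2|,\qquad s,t\ge1.
\end{equation}
It is {\it admissible} if $w\asymp w_0$ for some regular weight $w_0$.
\end{definition}

In \eqref{lip} we always choose $L\ge h(1)$, so that also $h(t)\le Lt^2$.

\begin{lemma}\label{adm}
Let $w$ be a weight.
\begin{enumerate}
\item[\rm (i)] $w$ is admissible if and only if \eqref{i3} holds for some $C$.
\item[\rm (ii)] If $w$ is regular or admissible, then so is $t^\theta w$ for every $\theta\ge0$.
\item[\rm (iii)] A non-decreasing $w$ is admissible if and only if, for some $\varepsilon,C'>0$,
\begin{equation}\label{borel}
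w\left(t+\frac{\varepsilon}{t\,w(t)}\right)\le C'w(t),\qquad t\ge1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition \eqref{i3} follows from \eqref{lip}, and it is stable under passage to a comparable weight. Conversely, the usual Lipschitz envelope
$$
h_0(t)=\inf_{s\ge1}\big(h(s)+|s^2-t^2|\big)
$$
satisfies \eqref{lip}, and \eqref{i3} gives $h/C\le h_0\le h$.

(ii) As a function of $x=t^2\ge1$, $h$ satisfies $|h'|\le L$ and $h\le Lx$. Hence $x^{-\theta/2}h$ has a bounded derivative.

(iii) Let $t'=t+\varepsilon h(t)/t$. Then $2\varepsilon h(t)\le t'^2-t^2\le(2\varepsilon+\varepsilon^2h(1))h(t)$. For small $\varepsilon$, \eqref{i3} with $s=t'$ gives $h(t)\le Ch(t')+h(t)/2$, which is \eqref{borel}. Conversely, \eqref{borel} gives $h(t)\le C'h(s)$ for $s\le t'$, while $h(t)\le(s^2-t^2)/(2\varepsilon)$ for $s>t'$.
\end{proof}

\begin{remark}\label{exweights}
(i) Conditions of the form \eqref{borel} are familiar from Borel's growth lemma \cite[Lemma 2.4]{hay} and from H\"ormander's slowly varying metrics \cite[Section 1.4]{hor}.\\[1mm]
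(ii) A continuously differentiable weight is regular if and only if $w'={\rm O}(tw^2)$. Examples are $t^\theta$ with $\theta\ge-2$, $\exp(t^\theta)$ with $\theta>0$, and all iterated exponentials.\\[1mm]
(iii) If $1=a_1<a_2<\cdots$ tends to $\infty$, however fast, the weight equal to $j!$ on $[a_j,a_{j+1})$ violates \eqref{borel}.\\[1mm]
(iv) The weight $w=1+f^2$ with $f(t)=t^\theta\sin t$ is admissible if and only if $\theta\le1$. Indeed, $|h'|\le|f'|={\rm O}(t^\theta)$. If $\theta>1$, take $t=\pi j$ and $s=t+t^{-(1+\theta)/2}$. Then $h(t)=1$, whereas $h(s)$ and $s^2-t^2$ tend to zero as $j\to\infty$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of the measures via divided differences}\label{compare}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

1. In this section we consider one step of the transformation. With $M$ and $\Sigma$ from \eqref{M} and the measure $T$ of $\widetilde n$, we have in the space $\calG$
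\begin{equation}\label{product}
\left(z+\gamma+\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dT(t)\right)M(z)=-I.
\end{equation}
Put $\mu=\tr\Sigma$ and $\tau=\tr T$. The densities $\Sigma'=d\Sigma/d\mu$ and $T'=dT/d\tau$ are non-negative matrices of trace one. We write $dT(t)\,d\Sigma(s)$ for $T'(t)\Sigma'(s)\,d\tau(t)\,d\mu(s)$ and note that
\begin{equation}\label{trace}
\|T'(t)\Sigma'(s)\|\le1,\qquad 0\le\tr\big(T'(t)\Sigma'(s)\big)\le1.
\end{equation}
Finally, let $\Gamma=\{(s,t)\,|\,0<t/2\le s\le2t\}$.

\begin{lemma}\label{identity}
There are bounded Borel matrix functions $\alpha,\beta$ on $[1,\infty)$, both tending to $I$ at $\infty$, such that for every Lipschitz function $g$ on $\mathbb R$ with compact support in $[1,\infty)$
\begin{multline}\label{id}
\int s^2g(s)\,\alpha(s)\,d\Sigma(s)-\int g(t)\,dT(t)\,\beta(t)\\
=\iint_{\Gamma,\ s\ne t}s\,\frac{g(s)-g(t)}{s-t}\,dT(t)\,d\Sigma(s).
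\end{multline}
\end{lemma}

\begin{proof}
(1) Multiply \eqref{product} by $(t-z)^2$ and let $z=t+iy$, $y\downarrow0$. This gives $T(\{t\})\Sigma(\{t\})=0$ for all real $t$, so the diagonal is a null set for $dT(t)\,d\Sigma(s)$. Since $zM(z)+I=\int s(s-z)^{-1}d\Sigma(s)$, relation \eqref{product} is the case $\varphi(s)=1/(s-z)$ of
\begin{equation}\label{phi}
\int\varphi(s)(s+\gamma)\,d\Sigma(s)=\iint_{s\ne t}\left(\frac{\varphi(s)-\varphi(t)}{s-t}+\frac{t\,\varphi(s)}{1+t^2}\right)dT(t)\,d\Sigma(s).
\end{equation}
For non-real $z$ in a bounded set, the integrand on the right is then at most a constant times $|{\rm Im}\,z|^{-2}(1+t^2)^{-1}$, and the one on the left at most a constant times $|{\rm Im}\,z|^{-1}$.

We pass to $\varphi\in C_0^\infty(\mathbb R)$ as in the Helffer--Sj\"ostrand calculus \cite[Section 2.2]{dav}. Let $\vartheta\in C_0^\infty(\mathbb R)$ be equal to $1$ near $0$ and put
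$$
\varphi^e(x+iy)=\big(\varphi(x)+iy\varphi'(x)-\tfrac12y^2\varphi''(x)\big)\vartheta(y).
$$
Then $\overline\partial\varphi^e$ has compact support and is ${\rm O}(y^2)$, and
$$
\varphi(s)=\frac1\pi\iint\frac{\overline\partial\varphi^e(z)}{s-z}\,dx\,dy .
$$
By Fubini's theorem \eqref{phi} holds for $\varphi$. Next, for functions $\varphi$ with a common Lipschitz constant and a common compact support, the integrand on the right of \eqref{phi} is uniformly ${\rm O}((1+t^2)^{-1})$, because for $t$ outside the support it equals
$$
\varphi(s)\,\frac{1+st}{(s-t)(1+t^2)}.
$$
So, by mollification and dominated convergence, \eqref{phi} holds for all Lipschitz functions with compact support.

(2) Take $\varphi(s)=sg(s)$. For $s\ne t$ the integrand on the right of \eqref{phi} equals
$$
sg(s)\,\frac{\alpha_0(s,t)}{1+t^2}+g(t)\,\beta_0(s,t)+\mathbf 1_\Gamma(s,t)\,s\,\frac{g(s)-g(t)}{s-t},
$$
where
$$
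\alpha_0=t,\quad\beta_0=1\quad\text{on }\Gamma,\qquad\quad
\alpha_0=\frac{1+st}{s-t},\quad\beta_0=\frac t{t-s}\quad\text{outside }\Gamma.
$$
Thus \eqref{id} holds with
$$
\alpha(s)=I+\frac\gamma s-\int_{\mathbb R}\frac{\alpha_0(s,t)}s\,\frac{dT(t)}{1+t^2},\qquad
\beta(t)=\int_{\mathbb R}\beta_0(s,t)\,d\Sigma(s).
$$
If $(s,t)\notin\Gamma$ and $\max(s,t)\ge1$, then $|s-t|\ge\frac12\max(|s|,|t|)$. Hence $|\alpha_0|\le4s$ for $s\ge1$ and $|\beta_0|\le2$ for $t\ge1$, which justifies the splitting of the integral. Moreover, $\alpha_0(s,t)/s\to0$ as $s\to\infty$ for fixed $t$, and $\beta_0(s,t)\to1$ as $t\to\infty$ for fixed $s$. The claims on $\alpha$ and $\beta$ follow by dominated convergence.
\end{proof}

2. Now let $w$ be a regular weight. On $(1,\infty)$ we introduce the measures
\begin{equation}\label{FG}
dF=s^2w(s)\,d\Sigma(s),\qquad dG=w(t)\,dT(t),\qquad \rho=\tr F,\qquad\nu=\tr G.
\end{equation}
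For $2\le a<b$ let $\chi=\chi_{a,b}$ be equal to $0$ for $t\le a$, to $(t^2-a^2)/(b^2-a^2)$ on $[a,b]$, and to $1$ for $t\ge b$. We set
$$
\K(s,t)=\frac{\chi(s)h(t)-\chi(t)h(s)}{s^2-t^2},\qquad
\Gamma_a=\{(s,t)\in\Gamma\,|\,s\ne t,\ \max(s,t)>a\}.
$$
On $\Gamma_a$ we have $s,t>a/2$ and $0<(s+t)/s\le3$.

\begin{lemma}\label{kernel}
For $s,t\ge1$, $s\ne t$, and $y=\min(s,t,a)$,
\begin{equation}\label{Kbound}
-L\,\chi(\min(s,t))\le\K(s,t)\le2L+\frac{h(y)}{b^2-y^2};
\end{equation}
in particular, $|\K|\le3L$ if $b=2a$. If $\rho$ and $\nu$ are finite measures, then
\begin{equation}\label{key}
\int\chi\,\alpha\,dF-\int\chi\,dG\,\beta=\iint_{\Gamma_a}\frac{s+t}s\,\K(s,t)\,dG(t)\,dF(s).
\end{equation}
\end{lemma}

\begin{proof}
Since $\K$ is symmetric, we may assume $s>t$. We have
$$
\K(s,t)=\frac{\chi(s)-\chi(t)}{s^2-t^2}\,h(t)-\chi(t)\,\frac{h(s)-h(t)}{s^2-t^2}.
$$
The second term has modulus at most $L\chi(t)$. The first term is non-negative. It vanishes if $t\ge b$, it is at most $h(t)/(b^2-t^2)$ if $t\le a$, and for $a<t<b$ it is at most
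$$
\frac{h(t)}{b^2-a^2}\le L+\frac{h(a)}{b^2-a^2}.
$$
This proves \eqref{Kbound}. If $b=2a$, then $h(y)/(b^2-y^2)\le La^2/(3a^2)$, so $|\K|\le 3L$.

To obtain \eqref{key}, observe that
$$
s\,\frac{\chi(s)w(s)-\chi(t)w(t)}{s-t}=\frac{s+t}s\,\K(s,t)\cdot s^2w(s)\cdot w(t).
$$
Apply \eqref{id} to $g=(\chi_{a,b}-\chi_{R,2R})w$ and let $R\to\infty$. The kernel belonging to $\chi_{R,2R}$ is bounded by $3L$ and tends to zero pointwise, so dominated convergence applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted moments. Operator domains}\label{reduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now state the main result.

\begin{theorem}\label{main}
Let $p,m\ge1$ be integers and let $w$ be a weight. The equivalence
\begin{equation}\label{equiv}
\int_1^\infty t^{2p}w(t)\,d\sigma(t)<\infty\ \Longleftrightarrow\ \int_1^\infty w(t)\,d\sigma_p(t)<\infty
\end{equation}
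holds for every $m\times m$ Nevanlinna function $n$ satisfying $(1_{p-1})$ if and only if $w$ is admissible.
\end{theorem}

\begin{remark}
(i) On the negative half-axis nothing beyond $(1_{p-1})$ is required of $\sigma$. The corresponding theorem at $-\infty$ is obtained by passing to $-n(-z)$, which reflects all the measures $\sigma_k$.\\[1mm]
(ii) The finiteness of $m$ is essential. Let $t_j^2=2j$ and $r_j^2=2j+1$, and let $h$ be piecewise linear in $t^2$ with $h(1)=h(t_j)=1$ and $h(r_j)=1/j$. Then $w$ is regular. For the diagonal operator function in $\ell^2$ with entries $-z^{-1}(t_j-z)/(r_j-z)$ and for $p=1$, the right integral in \eqref{equiv} has the bounded entries $t_j(r_j-t_j)\le1/2$. The left one has the unbounded entries $jr_j(r_j-t_j)\ge j/2$.
\end{remark}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
(1) Let $w$ be admissible; we may assume that it is regular. It suffices to treat $p=1$. Indeed, by Lemma \ref{adm}~(ii) this case can then be applied to $n_k$ and the weight $t^{2(p-k-1)}w$ for $k=0,\dots,p-1$. Since $\tr\sigma\asymp\mu$, we have to show that the measures $\rho$ and $\nu$ in \eqref{FG} are both finite or both infinite.

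For $0<\varepsilon\le1$ let $w_\varepsilon=1/(h+\varepsilon t^2)$. After increasing $L$ by $1$, all these weights satisfy \eqref{lip} with the same $L$. The associated measures $\rho_\varepsilon$ and $\nu_\varepsilon$ are finite, because $w_\varepsilon\le1/(\varepsilon t^2)$, and they increase to $\rho$ and $\nu$ as $\varepsilon\downarrow0$. Choose $a\ge2$ such that $\|\alpha-I\|\le\frac12$ and $\|\beta-I\|\le\frac12$ on $[a,\infty)$, and put
$$
X=\rho_\varepsilon\big((a/2,\infty)\big),\qquad Y=\nu_\varepsilon\big((a/2,\infty)\big),\qquad Z=(\rho+\nu)\big((a/2,2a)\big)<\infty.
$$
We use \eqref{key} for $w_\varepsilon$ and $b=2a$. The real parts of the traces of the two integrals on the left lie in the intervals $[\frac12(X-Z),\frac32X]$ and $[\frac12(Y-Z),\frac32Y]$, respectively. By \eqref{trace} and Lemma \ref{kernel} the trace of the right hand side has modulus at most $9LXY$. Hence
$$
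X\le Z+3Y+18LXY,\qquad Y\le Z+3X+18LXY.
$$
If $\nu$ is finite, we take $a$ so large that also $36L\,\nu((a/2,\infty))\le1$. The first inequality then gives $X\le2Z+6\nu((a/2,\infty))$ for all $\varepsilon$, and $\rho$ is finite by monotone convergence. If $\rho$ is finite, the second inequality shows in the same way that $\nu$ is finite.

(2) Suppose that $w$ is not admissible. By Lemma \ref{adm}~(i) there are $x_j,y_j\ge1$ such that
$$
h(x_j)\ge2^j\lambda_j,\qquad \lambda_j:=h(y_j)+|x_j^2-y_j^2|.
$$
As $h(t)\le Ct^2$ for some $C$, we have $\lambda_j\le C2^{-j}x_j^2$, and so $y_j/x_j\to1$. Along a bounded subsequence of $(x_j)$ the numbers $y_j$ would be bounded with $h(y_j)\to0$, which is impossible for a weight. Thus $x_j\to\infty$. Define $r_j>0$ by $r_j^2=x_j^2+2\lambda_j$. Then
$$
r_j^2-x_j^2=2\lambda_j,\qquad \lambda_j\le r_j^2-y_j^2\le3\lambda_j.
$$
After passing to a subsequence, \eqref{sparse} holds both for $t_j=x_j$ and for $t_j=y_j$. Lemma \ref{example} provides two scalar functions, one for each choice.

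For both of them the left integral in \eqref{equiv} is finite if and only if $\sum\lambda_jw(r_j)<\infty$. The right integral is finite for the first function, since $\lambda_jw(x_j)\le2^{-j}$, and infinite for the second, since $\lambda_jw(y_j)\ge1$. So \eqref{equiv} fails for one of the two functions, and also for its product with the $m\times m$ identity matrix.
\end{proof}

For the realizations in Lemma \ref{real} the theorem takes the following form. The case $m=1$, $f(t)=t^k$ is \eqref{i1}.

\begin{corollary}\label{domains}
Let $p,m\ge1$ and let $f$ be a locally bounded Borel function on $\mathbb R$. The equivalence
\begin{equation}\label{dom}
\ran A^pU\subset\dom f(A)\ \Longleftrightarrow\ \ran U_p\subset\dom f(D)
\end{equation}
holds for all self-adjoint operators $A$ and all $U:\mathbb C^m\to\dom A^p$ if and only if both weights $w_\pm(t)=1+|f(\pm t)|^2$ are admissible.
\end{corollary}

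\begin{proof}
The two inclusions mean that $1+|f|^2$ is integrable with respect to $t^{2p}d\sigma$ and $d\sigma_p$, respectively. So the sufficiency follows from Theorem \ref{main}, applied to $A$ and to $-A$. If, say, $w_+$ is not admissible, take the function from part (2) of the proof above. Its measures $\sigma$ and $\sigma_p$ vanish on $(-\infty,0)$, and exactly one of the integrals in \eqref{equiv} is finite for $w_+$. Since $w_+\ge1$, Theorem \ref{main} for the weight $1$ shows that this function satisfies $(1_p)$. Its realization violates \eqref{dom}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotics of the tails}\label{asymp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For matrix functions we write $\Phi\sim\Psi$ if $\|\Phi-\Psi\|\le{\rm o}(1)\,\|\Phi\|$; this is an equivalence relation. The matrix $\Pi_p$ was defined in \eqref{Pi}.

\begin{theorem}\label{tails}
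Let $w$ be a regular weight and $p\ge1$. Suppose that $n$ satisfies $(1_{p-1})$ and that one, hence each, of the integrals in \eqref{equiv} is finite. Put
$$
\Phi(x)=\int_x^\infty t^{2p}w\,d\sigma,\qquad \Psi(x)=\Pi_p\left(\int_x^\infty w\,d\sigma_p\right)\Pi_p^*.
$$
\begin{enumerate}
\item[\rm (i)] There is a Borel set $E\subset[1,\infty)$ with $\int_Exw(x)\,dx<\infty$ such that
\begin{equation}\label{sim}
\Phi(x)\sim\Psi(x),\qquad x\to\infty,\ x\notin E.
\end{equation}
\item[\rm (ii)] If $m=1$, then $\Psi(x)\le(1+{\rm o}(1))\,\Phi(x)$ as $x\to\infty$, with no exceptional set.
\item[\rm (iii)] For every Borel function $\psi\ge0$ with $\psi(x)\to\infty$ there is a scalar function $n$ as above such that \eqref{sim} implies $\int_E\psi(x)\,xw(x)\,dx=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) For $w(t)=t^{-2}$ the integrals are always finite. So \eqref{sim} holds for every $n$ satisfying $(1_{p-1})$, outside a set of finite logarithmic measure.\\[1mm]
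(ii) Let $m=1$ and let $\Theta$ be one of the functions $\Phi,\Psi$. Suppose that $\Theta(y)/\Theta(x)\to1$ whenever $x\to\infty$ and $w(x)(y^2-x^2)\to0$. Then $E$ can be taken empty. Indeed, for $0<\delta\le1/(2L)$ and large $x$, each of the intervals $\{y>0\,|\,0\le\pm(y^2-x^2)\le\delta h(x)\}$ has mass at least $\delta/3$ for the measure $yw(y)\,dy$. Hence there are points $x'\le x\le x''$ outside $E$ with $w(x)(x''^2-x'^2)\to0$, and the claim follows from the monotonicity of $\Phi$ and $\Psi$. With $w=1$ this covers exponential and Gaussian tails, and with $w=t^{-2}$ all regularly varying ones.\\[1mm]
(iii) The Boolean convolution power $\sigma^{\uplus k}$ of a probability measure arises when $\widetilde n$ is multiplied by $k$. Applying the theorem twice, with $p=1$ and $w=t^{-2}$, we find for every $\sigma$ that
$$
\sigma^{\uplus k}\big((x,\infty)\big)\sim k\,\sigma\big((x,\infty)\big)
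$$
outside a set of finite logarithmic measure. For a regularly varying tail there is no exceptional set, by (ii); this special case is \cite[Theorem 2.1]{ch}.
\end{remark}

\begin{proof}[Proof of Theorem {\rm \ref{tails}}]
(1) We first consider one step, in the notation of Section \ref{compare}, with $\rho$ and $\nu$ finite. We claim that
\begin{equation}\label{onestep}
F\big((x,\infty)\big)\sim G\big((x,\infty)\big)
\end{equation}
outside a set $E$ as in (i). The construction of $E$ follows the pattern of Borel's lemma.

Put $\omega=\rho+\nu$ and $H(x)=\omega((x,\infty))$. If $H$ has a zero there is nothing to prove. Otherwise the numbers
$$
x_j=\inf\{x\ge1\,|\,H(x)\le j^{-4}\},\qquad j=1,2,\dots,
$$
form a non-decreasing sequence tending to $\infty$. We have $H(x_j)\le j^{-4}$, and $H(x)>j^{-4}$ for $1\le x<x_j$. Let
$$
E=\bigcup_{j}E_j,\qquad E_j=\{x\ge1\,|\ |x^2-x_j^2|\le j^{-2}h(x_j)\}.
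$$
If $j^2\ge2L$, then $h\ge h(x_j)/2$ on $E_j$, and hence $\int_{E_j}xw\,dx\le2j^{-2}$. The remaining sets $E_j$ are bounded, so $\int_Exw\,dx<\infty$.

Define a non-decreasing function $\Lambda$ on $(x_1,\infty)$ by $\Lambda=3L+i^2$ on $(x_{i-1},x_i]$, $i\ge2$. It is integrable:
$$
\int_{x_1}^\infty\Lambda\,d\omega\le\sum_{i\ge2}(3L+i^2)(i-1)^{-4}<\infty.
$$
Now let $x\notin E$ be large. Then $x_j<x<x_{j+1}$ for some $j$, and both $j$ and $x_j$ tend to $\infty$ with $x$. We apply Lemma \ref{kernel} with $a=x_j\ge2x_1$ and $b=x_{j+1}$. For $(s,t)\in\Gamma_a$ the number $y=\min(s,t,a)$ belongs to an interval $(x_{i-1},x_i]$ with $2\le i\le j$. As $x\notin E_i$, we have $b^2-y^2\ge x^2-x_i^2>i^{-2}h(x_i)$, and therefore
$$
\frac{h(y)}{b^2-y^2}\le\frac{h(x_i)+L(x_i^2-y^2)}{b^2-y^2}\le i^2+L.
$$
By \eqref{Kbound}, $|\K(s,t)|\le\Lambda(y)\le\Lambda(\min(s,t))$ on $\Gamma_a$. We split $\Gamma_a$ according to which variable is the larger one and see that the norm of the right hand side of \eqref{key} is at most
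$$
3H(a)\int_{a/2}^\infty\Lambda\,d\omega={\rm o}(j^{-4}).
$$
On the left hand side of \eqref{key} we replace $\alpha$ and $\beta$ by $I$, with an error ${\rm o}(H(a))={\rm o}(j^{-4})$. Then we replace $\chi$ by the indicator function of $(x,\infty)$, with an error of at most
$$
\omega\big((a,b)\big)\le j^{-4}-(j+1)^{-4}={\rm o}(j^{-4}).
$$
Since $H(x)>(j+1)^{-4}$, the difference of the two sides of \eqref{onestep} is ${\rm o}(H(x))$. But $H(x)$ is the sum of their traces, so \eqref{onestep} is proved.

For $k=0,\dots,p-1$ we apply \eqref{onestep} to $n_k$ and the regular weight $t^{2(p-k-1)}w\ge w$; the measures involved are finite by Theorem \ref{main}. Multiplication by $\Pi_{k+1}$ from the left and $\Pi_{k+1}^*$ from the right preserves the relation, because $\Pi_{k+1}$ is injective on $\ran c_k$. This gives
$$
\Pi_k\left(\int_x^\infty t^{2(p-k)}w\,d\sigma_k\right)\Pi_k^*\sim\Pi_{k+1}\left(\int_x^\infty t^{2(p-k-1)}w\,d\sigma_{k+1}\right)\Pi_{k+1}^*,
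$$
and (i) follows with the union of the $p$ exceptional sets.

(2) Again consider one step, with $m$ arbitrary. Let $\varepsilon(a)$ be the supremum of $\|\alpha-I\|+\|\beta-I\|$ over $[a,\infty)$. We take real parts of traces in \eqref{key}. The positivity in \eqref{trace} and the lower bound in \eqref{Kbound} yield
$$
(1+\varepsilon(a))\int\chi\,d\rho-(1-\varepsilon(a))\int\chi\,d\nu\ge-3L\,\nu\big((a,\infty)\big)\int\chi\,d\rho.
$$
Letting $b\downarrow a$ we obtain
\begin{equation}\label{oneside}
\nu\big((a,\infty)\big)\le(1+{\rm o}(1))\,\rho\big((a,\infty)\big),\qquad a\to\infty.
\end{equation}
For $m=1$ the iteration in (1) now gives (ii).

(3) Choose $t_j$ increasing so fast that $\psi\ge j!$ on $[t_j,\infty)$ and that \eqref{sparse} holds with $r_j^2=t_j^2+h(t_j)/(2L\,j!)$; this is possible since $h(t_j)\le Lt_j^2$. On $[t_j,r_j]$ we have $\frac12\le h/h(t_j)\le\frac32$. For the function $n$ from Lemma \ref{example}, the mass of $t^{2p}w\,d\sigma$ at $r_j$ and the mass of $w\,d\sigma_p$ at $t_j$ are therefore $\asymp1/j!$ for large $j$. So the integrals are finite and
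$$
\Phi(x)\asymp\frac1{j!},\qquad\Psi(x)\asymp\frac1{(j+1)!},\qquad t_j\le x<r_j.
$$
If \eqref{sim} holds, $E$ contains all but finitely many of the intervals $[t_j,r_j)$. Each of them contributes at least $1/(6L)$ to $\int_E\psi\,xw\,dx$.
\end{proof}

For monotone weights the inequality \eqref{oneside} shows that only one half of \eqref{equiv} can fail.

\begin{corollary}
Let $w$ be a weight such that $t^2w(t)$ is non-decreasing. Then the implication $\Longrightarrow$ in \eqref{equiv} holds for every $n$ satisfying $(1_{p-1})$. The implication $\Longleftarrow$ holds for every such $n$ if and only if $w$ is admissible.
\end{corollary}

\begin{proof}
By \eqref{oneside} for the weight $t^{-2}$ there is an $a_0$ such that $\int_Jt^{-2}d\tau\le2\mu(J)$ for all open half-lines $J\subset(a_0,\infty)$, and hence also for all closed ones. Applying this to the sets $\{t>a_0\,|\,t^2w(t)>\lambda\}$ and integrating over $\lambda>0$, we get
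$$
\int_{a_0}^\infty w\,d\tau\le2\int_{a_0}^\infty t^2w\,d\mu .
$$
The first claim follows by iteration, and the second one then follows from Theorem \ref{main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalized Nevanlinna functions: reduction via factorization}\label{indef}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section all functions are scalar. A function $n$, meromorphic in $\mathbb C\setminus\mathbb R$ with $n(z^*)=n(z)^*$, is a {\it generalized Nevanlinna function} if the kernel $(n(z)-n(\zeta)^*)/(z-\zeta^*)$ has finitely many negative squares. By the factorization theorem of \cite{dlls}, these are exactly the functions
\begin{equation}\label{factor}
n(z)=R(z)f(z),\qquad R(z)=r(z)r(z^*)^*,
\end{equation}
with a rational function $r$ and a Nevanlinna function $f$.

We use the Stieltjes--Liv\v sic inversion formula in the following form. If $Q$ is holomorphic near an open interval and real on it, then on that interval Stieltjes inversion assigns to $Qf$ the measure $Q\,d\sigma_f$. Thus for $n\not\equiv0$ the functions $n$ and $-1/n$ have, on some interval $(a,\infty)$, the non-negative measures
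$$
d\sigma_n=R\,d\sigma_f,\qquad d\sigma_{-1/n}=R^{-1}d\sigma_{-1/f}.
$$
By $\int^\infty$ we denote an integral over $(a,\infty)$ with $a$ sufficiently large.

Suppose that, for an integer $\ell\ge1$ and a real number $c\ne0$,
\begin{equation}\label{order}
n(z)=-\frac c{z^\ell}+{\rm o}\left(\frac1{z^\ell}\right),\qquad z=iy,\ y\to\infty.
\end{equation}
A step of the indefinite Schur algorithm \cite{der,dhs} replaces $n$ by the sum of $-|c|/n$ and a real polynomial of degree $\ell$. Near $\infty$ the measure of the transformed function is therefore $|c|\,\sigma_{-1/n}$, and the next theorem applies to each step.

\begin{theorem}
Let $\ell\ge1$ and let $w$ be such that $v=t^{\ell-1}w$ is a weight. The equivalence
\begin{equation}\label{equivind}
\int^\infty t^{2\ell}w\,d\sigma_n<\infty\ \Longleftrightarrow\ \int^\infty w\,d\sigma_{-1/n}<\infty
\end{equation}
holds for all generalized Nevanlinna functions $n$ with the property \eqref{order} if and only if $v$ is admissible.
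\end{theorem}

\begin{proof}
(1) Let $v$ be admissible. By \eqref{factor} and \eqref{order} there is an integer $j$ such that $R(t)\asymp t^{-\ell-j}$ for large $t$ and $f(iy)/(iy)^j$ has a real non-zero limit. As $f$ and $-1/f$ are ${\rm O}(y)$ on the imaginary axis, $j\in\{-1,0,1\}$. The claim \eqref{equivind} becomes
\begin{equation}\label{reduced}
\int_1^\infty t^{1-j}v\,d\sigma_f<\infty\ \Longleftrightarrow\ \int_1^\infty t^{1+j}v\,d\sigma_{-1/f}<\infty.
\end{equation}
If $j=-1$, then $f$ satisfies $(1_0)$, and \eqref{reduced} is Theorem \ref{main} with $p=1$. If $j=1$, the same applies to $-1/f$.

Let $j=0$. Interchanging $f$ and $-1/f$ if necessary, we may assume that $f(iy)$ has a positive limit. We may also assume that one of the integrals in \eqref{reduced} is finite. Since $\inf t^2v>0$, one of the functions $g=f$, $g=-1/f$ then satisfies $\int_1^\infty t^{-1}d\sigma_g<\infty$. In the expression
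$$
{\rm Re}\,g(iy)=\gamma+\int_{\mathbb R}\left(\frac t{t^2+y^2}-\frac t{1+t^2}\right)d\sigma_g(t),
$$
which is bounded for $y\ge1$, the integral over $t>0$ is bounded, hence so is the integral over $t<0$. By monotone convergence $\int_{\mathbb R}(1+|t|)^{-1}d\sigma_g<\infty$, that is,
$$
\int_1^\infty\frac{{\rm Im}\,g(iy)}y\,dy<\infty.
$$

The function $\log f$ has a representation \eqref{nev} with $\delta=0$ and a measure $\xi(t)\,dt$, where $0\le\xi\le1$, see \cite{ad1}. As ${\rm Im}\log f(iy)\asymp{\rm Im}\,g(iy)$ for large $y$, we obtain $\int_{\mathbb R}(1+|t|)^{-1}\xi\,dt<\infty$. Thus $f=f_+f_-$ with
$$
f_+(z)=\exp\int_0^\infty\frac{\xi(t)\,dt}{t-z},\qquad f_-(z)=C\exp\int_{-\infty}^0\frac{\xi(t)\,dt}{t-z},\qquad C>0.
$$
Here $f_+(iy)\to1$, while $f_-$ is holomorphic and positive on $(0,\infty)$ with $f_-\asymp1$ on $[1,\infty)$. In the upper half plane the argument of $zf_+(z)$ is the Poisson integral of the function equal to $\pi$ for $t<0$ and to $\pi\xi$ for $t>0$. So $zf_+$ is a Nevanlinna function, and $M=-1/(zf_+)$ satisfies $(1_0)$. From
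$$
M=\frac{f_-}z\cdot\left(-\frac1f\right),\qquad -\frac1M=\frac z{f_-}\cdot f
$$
we see that $d\sigma_M\asymp t^{-1}d\sigma_{-1/f}$ and $d\sigma_{-1/M}\asymp t\,d\sigma_f$ on $(1,\infty)$. Theorem \ref{main}, applied to $M$ and $v$, gives \eqref{reduced}.

(2) If $v$ is not admissible, part (2) of the proof of Theorem \ref{main} with $p=1$ gives a function $M$, with a probability measure on $[0,\infty)$, for which \eqref{equiv} fails for $v$. Both $M$ and $zM$ are Nevanlinna functions. Hence $n=z^{1-\ell}M$ is of the form \eqref{factor} for odd and for even $\ell$, and it satisfies \eqref{order}. For this $n$ the integrals in \eqref{equivind} are $\int^\infty t^2v\,d\sigma_M$ and $\int^\infty v\,d\sigma_{-1/M}$, and exactly one of them is finite.
\end{proof}

\end{document}
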